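\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\grc}{grc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

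\title{Maximum likelihood degrees of low-rank matrices\\ using point--hyperplane incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum likelihood degree of the variety of $m\times n$ matrices of rank $r$ counts the complex critical points of the likelihood function of a mixture of $r$ independence models.
We determine its growth for every fixed $r\geq 3$: uniformly in $r\leq m\leq n$, it equals $\binom{m-1}{r-1}^n\binom{n-1}{r-1}^m$ up to a factor that is subexponential in $n$.
The upper bound is a Chern number.
For the lower bound, we degenerate the data so that critical points converge to configurations of points and hyperplanes with transverse incidences, and we count these by correcting the near-incidences of a random configuration.
\end{abstract}

\maketitle

\section{Introduction}
\noindent A central task in algebraic statistics is to count the complex solutions of the likelihood equations of a model for general data. This number, the \emph{maximum likelihood (ML) degree}, measures the algebraic complexity of estimation \cite{CHKS06,HKS05}. It is a signed Euler characteristic for smooth very affine varieties \cite{Huh13}, but it is much less understood for models with hidden variables, whose varieties are usually singular.

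The basic model of this kind describes two random variables, with $m$ and $n$ states, that are independent given a hidden variable with $r$ states. For a table of counts $u=(u_{ij})$, its likelihood equations define the critical points of
\begin{equation}\label{eq:model}
\sum_{i,j}u_{ij}\log p_{ij}\quad\text{on}\quad
V_{m,n}=\Big\{P\in(\CC^*)^{m\times n}\;\Big|\; \rank P=r,\ \sum_{i,j}p_{ij}=1\Big\}.
\end{equation}
We fix $r$ and write $\mu(m,n)$ for the number of critical points for general $u$, where $m,n\geq r$.

The problem of finding $\mu(m,n)$ goes back to \cite{HKS05}; see also the survey \cite{HS14}. Small cases were computed numerically in \cite{HRS14}. For instance, $\mu(5,5)$ is $6776$ in rank two and $61326$ in rank three. Draisma and Rodriguez proved that, for $m\leq n$, the ranks $r$ and $m-r+1$ have the same ML degree \cite{DR14}, and Rodriguez and Wang found a recursion for rank two \cite{RW17}. To our knowledge, the growth of the ML degree of square matrices has not been determined in any fixed rank $r\geq3$. Our objective is to do so in all these ranks and for all formats.

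\begin{maintheorem}[{Theorems~\ref{thm:upper} and~\ref{thm:lower}}]\label{thm:A}
Let $c=1/5000$. For each $r\geq 3$ there is a constant $C$ such that, for all $r\leq m\leq n$,
\[
\exp(-Cn^{1-c})\binom{m-1}{r-1}^{n}\binom{n-1}{r-1}^{m}
\;\leq\;\mu(m,n)\;\leq\;
C\binom{m-1}{r-1}^{n}\binom{n-1}{r-1}^{m-r+1}.
\]
In particular,
\[
\mu(n,n)=\left(\frac{n^{r-1}}{(r-1)!}\right)^{2n}\exp\big(O(n^{1-c})\big).
\]
\end{maintheorem}

Thus $n\times n$ matrices of rank three have ML degree $\big((\tfrac14+o(1))\,n^4\big)^n$. By the duality of \cite{DR14}, the bounds of Theorem~\ref{thm:A} also hold for the ML degree in rank $m-r+1$. The result is asymptotic: we do not obtain an exact formula, and we have not optimized $c$.

The lower bound is the main part of the theorem. Put $s=r-1$, and view the rows and columns of a matrix of rank $r$ as points and hyperplanes in $\PP^s$. For a bipartite graph $G\subseteq[m]\times[n]$, let $Y_G$ be the closure of the set of configurations whose incidences are exactly those in $G$ and are transverse. We give the data three different orders of magnitude, which makes critical points converge to coordinate slices of all the varieties $Y_G$ simultaneously. The study of critical points through the strata that they approach under such a degeneration was developed in \cite{ABF23}.

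\begin{maintheorem}[{Theorem~\ref{thm:strata}}]\label{thm:B}
Let $I$ be a subset of the $N=s(m+n)$ affine coordinates of a configuration, and let $\deg_I$ denote the degree of the projection onto these coordinates. Then
\[
\mu(m+2s,n+2s)\;\geq\sum_{|G|=N-|I|}\deg_I(Y_G).
\]
\end{maintheorem}

It then remains to bound these degrees from below. B\'ezout's theorem cannot do this, as prescribed incidences may be non-transverse or may force further incidences. We instead choose a random configuration and select a large, well-conditioned set of its near-incidences. A small perturbation makes them exact, and discarding a few of them removes all forced incidences. A volume comparison, in the spirit of the integral-geometric root counts of \cite{SS93}, converts this into a bound on degrees.

In Section~\ref{sec:equations}, we collect preliminaries and simplify the likelihood equations. Section~\ref{sec:degeneration} contains the upper bound and the proof of Theorem~\ref{thm:B}. The count of configurations, and with it the lower bound, is given in Section~\ref{sec:counting}.

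\section{Likelihood equations of low-rank matrices}\label{sec:equations}

\subsection{Preliminaries}
We start with conventions and two standard facts.

\smallskip
\paragraph{\bf Notation.}
Throughout, $r\geq3$ is fixed, $s=r-1$, and implied constants depend only on $r$. We write $[n]=\{1,\dots,n\}$, and $x\cdot y=\sum_k x_ky_k$ for the \emph{bilinear} product of complex vectors. The Euclidean and operator norms are denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the conjugate transpose by $R^*$. A critical point is \term{nondegenerate} if its Hessian is invertible.

\smallskip
\paragraph{\bf Generic root counts.}
Let $X\subseteq(\CC^*)^k$ be smooth, irreducible and locally closed. The pairs $(x,u)\in X\times\CC^k$ for which $x$ is a critical point of $\sum_i u_i\log x_i$ form a vector bundle of rank $k-\dim X$ over $X$; compare \cite{Huh13}. They therefore form an irreducible variety of dimension $k$. Let $\grc(X)$ be the degree of its projection to $\CC^k$, taken to be zero if the projection is not dominant. The projection is \'etale precisely at the nondegenerate critical points, which gives the following.

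\begin{lemma}\label{lem:grc}
For $X$ as above, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $u$, there are at most $\grc(X)$ nondegenerate critical points.
\item For general $u$, there are exactly $\grc(X)$ critical points. They are nondegenerate and avoid any proper closed subvariety fixed in advance.
\item If $\grc(X)>0$, then the points of $X$ that are nondegenerate critical points for some $u$ form a dense Zariski open set.
\end{enumerate}
\end{lemma}

In this notation, $\mu(m,n)=\grc(V_{m,n})$.

\smallskip
\paragraph{\bf Degrees and separated points.}
Let $Y\subseteq\CC^N$ be a closed subvariety of pure dimension $j$. For $I\subseteq[N]$ with $|I|=j$, let $\deg_I(Y)$ be the cardinality of a general fiber of the projection $Y\to\CC^I$.

\begin{lemma}\label{lem:lelong}
Let $0<\sigma\leq1\leq L$. If $Y$ contains $T$ points at pairwise distance at least $2\sigma$, all of whose coordinates have modulus at most $L$, then
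\[
T\leq j!\,(2L/\sigma)^{2j}\sum_{|I|=j}\deg_I(Y).
\]
\end{lemma}
\begin{proof}
By Lelong's inequality, the part of $Y$ within distance $\sigma$ of any of its points has volume at least $\pi^j\sigma^{2j}/j!$. By Wirtinger's theorem, the volume of an open subset of $Y$ is the sum of the volumes of its projections to the spaces $\CC^I$, counted with multiplicity. Both results can be found in \cite{Chi89}. Hence the part of $Y$ in the polydisc of radius $2L$ has volume at most $(4\pi L^2)^j\sum_I\deg_I(Y)$, and the claim follows.
\end{proof}

\subsection{Removing the margins}
The row and column sums of a critical point of \eqref{eq:model} are determined by the data \cite{HRS14,DR14}. We use this to pass to the function
\begin{equation}\label{eq:reduced}
\sum_{i,j}u_{ij}\log(1+q_{ij})\quad\text{on}\quad
X_{m,n}=\{Q\in\CC^{m\times n}\mid\rank Q=s,\ q_{ij}\neq-1\},
\end{equation}
where $X_{m,n}$ is embedded in a torus by the entries $1+q_{ij}$. A normalization of this type appears for rank two in \cite{ZJG11}.

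\begin{lemma}\label{lem:margins}
We have $\mu(m,n)=\grc(X_{m,n})$.
\end{lemma}
\begin{proof}
Let $u$ be general, scaled so that its entries sum to one. Let $\alpha$ and $\beta$ be its vectors of row and column sums, and let $\one$ denote an all-one vector. Relate $P$ and $Q$ by $p_{ij}=\alpha_i\beta_j(1+q_{ij})$, and put
\[
Z=(u_{ij}/p_{ij}-1),\qquad S=(u_{ij}/(1+q_{ij})).
\]
The normal space of the variety of matrices of fixed rank at $P$ consists of the $Z$ with $ZP^\top=0$ and $Z^\top P=0$. So these two equations say that $P$ is critical for \eqref{eq:model}. Equivalently,
\begin{equation}\label{eq:critP}
(S-\alpha\beta^\top)(\one\one^\top+Q)^\top=0,\qquad
(S-\alpha\beta^\top)^\top(\one\one^\top+Q)=0.
\end{equation}
Likewise, $Q$ is critical for \eqref{eq:reduced} if and only if $SQ^\top=0$ and $S^\top Q=0$.

If $P$ is critical, the diagonals of $ZP^\top$ and $Z^\top P$ show that $P$ has margins $\alpha,\beta$, that is,
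\begin{equation}\label{eq:centered}
Q\beta=0,\qquad \alpha^\top Q=0.
\end{equation}
Under \eqref{eq:centered}, the row space of $\one\one^\top+Q$ is the direct sum of $\CC\one^\top$ and the row space of $Q$, and similarly for columns. Thus $\rank Q=s$, and \eqref{eq:critP} gives $SQ^\top=0$ and $S^\top Q=0$.

Conversely, let $Q\in X_{m,n}$ be critical. The diagonals of $SQ^\top$ and $S^\top Q$ give $S\one=\alpha$ and $S^\top\one=\beta$. Then $Q\beta=QS^\top\one=0$ and $\alpha^\top Q=\one^\top S^\top Q=0$. Hence \eqref{eq:centered} holds, $P\in V_{m,n}$, and \eqref{eq:critP} follows.
\end{proof}

From now on we write $q_{ij}=a_i\cdot b_j$ with $a_i,b_j\in\CC^s$. If $a_1,\dots,a_s$ is a fixed basis, the remaining vectors are coordinates on the open subset of $X_{m,n}$ where the first $s$ rows are independent.

\section{Bounds via degeneration}\label{sec:degeneration}

\subsection{The upper bound}
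We compare \eqref{eq:reduced} with a system with general coefficients, whose solutions are counted by the Chern class method of \cite{CHKS06}.

\begin{theorem}[Upper bound]\label{thm:upper}
For $m,n\geq r$, we have $\mu(m,n)=O\big(\binom{m-1}{s}^{n}\binom{n-1}{s}^{m-s}\big)$.
\end{theorem}
\begin{proof}
Fix a general $u$ and a basis $a_1,\dots,a_s$. By Lemmas~\ref{lem:grc} and~\ref{lem:margins}, the function $\sum u_{ij}\log(1+a_i\cdot b_j)$ has at least $\mu(m,n)$ nondegenerate critical points in $(\CC^s)^{m-s+n}$. They persist when we replace $1+a_i\cdot b_j$ by a general nearby polynomial $f_{ij}$ that is affine in $b_j$ and, if $i>s$, also affine in $a_i$.

All critical points of $\sum u_{ij}\log f_{ij}$ are nondegenerate by Sard's theorem, since varying the constant and linear terms of the $f_{ij}$ changes the gradient at a given point arbitrarily. In $(\PP^s)^{m-s+n}$, the hypersurfaces $f_{ij}=0$ and the hyperplanes at infinity form a simple normal crossing divisor $E$, by Bertini's theorem. The form $\sum u_{ij}\,d\log f_{ij}$ has a nonzero residue along every component of $E$. As a section of $\Omega^1(\log E)$, it therefore vanishes only at the critical points.

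The number of critical points is thus the top Chern number of $\Omega^1(\log E)$. Let $h_i$ (for $i>s$) and $h_j'$ be the hyperplane classes, and put $g_i=h_i/(1-h_i)$ and $g_j'=h_j'/(1-h_j')$. The total Chern class is
\[
\frac{\prod_{i>s}(1-h_i)^s}{\prod_{i>s}\prod_j(1-h_i-h_j')}
=\prod_{i>s}(1-h_i)^{s-n}\prod_j(1-h_j')^{s-m}\prod_{i>s}\prod_j\frac1{1-g_ig_j'}.
\]
The coefficient of $h^s$ in $(h/(1-h))^k(1-h)^{s-m}$ is
$\binom{m-1}{s-k}\leq\binom{m-1}{s}\big(\tfrac{s}{m-s}\big)^k$, and it vanishes for $k>s$. Expanding the last product, we obtain
\[
\mu(m,n)\leq\binom{m-1}{s}^{n}\binom{n-1}{s}^{m-s}(1+x+\dots+x^s)^{(m-s)n},
\qquad x=\frac{s^2}{(m-s)(n-s)}.
\]
The last factor is $\exp(O(x(m-s)n))=O(1)$.
\end{proof}

\subsection{Freezing rows and columns}
Large data on a block of the matrix hold the corresponding vectors in place.

\begin{lemma}\label{lem:freeze}
Let $r\leq m_0\leq m$ and $r\leq n_0\leq n$, and suppose that $\mu(m_0,n_0)>0$. Fix $a_1,\dots,a_{m_0}$ and $b_1,\dots,b_{n_0}$ in $\CC^s$, with $a_1,\dots,a_s$ a basis. For any weights $u_{ij}$, the function
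\[
\Psi=\sum_{(i,j)\notin[m_0]\times[n_0]}u_{ij}\log(1+a_i\cdot b_j)
\]
of the remaining vectors has at most $\mu(m,n)$ nondegenerate critical points.
\end{lemma}
\begin{proof}
Let $x$ consist of the frozen vectors other than $a_1,\dots,a_s$, and let $y$ consist of the remaining vectors. Any finite set of nondegenerate critical points of $\Psi(x,\cdot)$ persists under a small change of $x$. By Lemma~\ref{lem:grc}(iii), we may therefore assume that $x$ lies in $X_{m_0,n_0}$ and is a nondegenerate critical point of a function $\Psi_0$ of the form \eqref{eq:reduced}.

The critical points of $\varepsilon^{-1}\Psi_0+\Psi$ on $X_{m,n}$ are locally given by
\[
\partial_x\Psi_0+\varepsilon\,\partial_x\Psi=0,\qquad\partial_y\Psi=0.
\]
At $\varepsilon=0$, the Jacobian at each of our points is block triangular and invertible. The points continue to nondegenerate solutions for small $\varepsilon\neq0$, and Lemma~\ref{lem:grc}(i) applies.
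\end{proof}

\begin{corollary}\label{cor:product}
For $m,n\geq r$, we have $\mu(m,n)\geq\binom{m-1}{s}^{n-r}\geq1$.
\end{corollary}
\begin{proof}
We have $\mu(m,r)=1$, as the rank condition is then open. Apply Lemma~\ref{lem:freeze} with $(m_0,n_0)=(m,r)$, general real vectors $a_i$, and all weights equal to one. The $m$ hyperplanes $1+a_i\cdot b=0$ cut out $\binom{m-1}{s}$ bounded regions in $\RR^s$. In each of them, $\sum_i\log|1+a_i\cdot b|$ has a nondegenerate maximum. Each of the $n-r$ free vectors $b_j$ can be placed at any of these maxima.
\end{proof}

\subsection{Incidence strata}
Let $\MM=(\PP^s)^m\times(\PP^s)^n$ and $N=s(m+n)$. We index the factors by the \term{vertices} $w\in[m]\sqcup[n]$, and identify bipartite graphs with sets of edges $G\subseteq[m]\times[n]$. For an edge $e=(i,j)$ and $v\in\MM$, put $f_e(v)=v_i\cdot v_j$ in homogeneous coordinates. On the chart $\CC^N\subseteq\MM$ given by $v_i=(1,a_i)$ and $v_j=(1,b_j)$, this is $1+a_i\cdot b_j$.

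\begin{definition}
Let $Y_G^\circ$ be the set of $v\in\MM$ such that $\{e\mid f_e(v)=0\}=G$ and the differentials $df_e(v)$ for $e\in G$ are linearly independent. Its closure $Y_G$ is the \term{incidence stratum} of $G$. It is empty or of pure dimension $N-|G|$, and we write $\deg_I(Y_G)$ for $\deg_I(Y_G\cap\CC^N)$.
\end{definition}

\begin{example}
For $r=3$, an element of $\MM$ consists of $m$ points and $n$ lines in the plane, and $f_e=0$ says that a point lies on a line. If $G$ is the Pappus configuration with one incidence omitted, then $Y_G$ is empty, because the omitted incidence is forced.
\end{example}

\begin{theorem}[Critical points from strata]\label{thm:strata}
For every $I\subseteq[N]$,
\[
\sum_{|G|=N-|I|}\deg_I(Y_G)\leq\mu(m+2s,n+2s).
\]
\end{theorem}
\begin{proof}
Denote the coordinates of $\CC^N$ by $x_1,\dots,x_N$, and choose $\theta\in\CC^I$ general. For each $G$ in the sum, the slice $x_I=\theta$ meets $Y_G\cap\CC^N$ in $\deg_I(Y_G)$ points. They lie in $Y_G^\circ$, and $x_I$ together with $(f_e)_{e\in G}$ is a system of local coordinates at each of them. Different graphs give different points. Let $\Sigma$ be the set of all these points.

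Choose distinct nonzero numbers $\gamma,\gamma'$ that are not coordinates of any point of $\Sigma$. Add $2s$ rows and $2s$ columns, and freeze both families at the standard basis vectors multiplied by $-1/\gamma$ and by $-1/\gamma'$. By Lemma~\ref{lem:freeze} and Corollary~\ref{cor:product}, any linear combination of the functions
\[
\log f_e,\qquad\log(x_k-\gamma),\qquad\log(x_k-\gamma')
\]
has at most $\mu(m+2s,n+2s)$ nondegenerate critical points. We use
\[
\Psi_\varepsilon=\varepsilon^{-1}\sum_{k\in I}\psi_k(x_k)+\varphi+\varepsilon\sum_{e\in[m]\times[n]}\log f_e,
\]
where $\varphi=\sum_{k=1}^N\tau_k\log(x_k-\gamma)$ for a general $\tau$, and
\[
\psi_k(x)=(\theta_k-\gamma)\log(x-\gamma)-(\theta_k-\gamma')\log(x-\gamma'),
\qquad
\psi_k'(x)=\frac{(\gamma'-\gamma)(x-\theta_k)}{(x-\gamma)(x-\gamma')}.
\]

Fix a point of $\Sigma$ with graph $G$, and work in the local coordinates above. As $\tau$ varies, $d\varphi$ takes every value at this point. So for general $\tau$, all the derivatives $\partial\varphi/\partial f_e$ with $e\in G$ are nonzero there. Substitute $f_e=\varepsilon z_e$ for $e\in G$. The equations $\varepsilon\,\partial\Psi_\varepsilon/\partial x_k=0$ and $\partial\Psi_\varepsilon/\partial f_e=0$ extend holomorphically to $\varepsilon=0$, where they read
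\[
\psi_k'(x_k)=0\quad(k\in I),\qquad
\frac{\partial\varphi}{\partial f_e}(x_I,0)+\frac1{z_e}=0\quad(e\in G).
\]
This triangular system has a nondegenerate solution with $x_I=\theta$ and all $z_e\neq0$. For small $\varepsilon\neq0$, it continues to a nondegenerate critical point of $\Psi_\varepsilon$, which tends to the chosen point as $\varepsilon\to0$. Hence $\Psi_\varepsilon$ has at least $|\Sigma|$ nondegenerate critical points.
\end{proof}

\section{Counting incidence configurations}\label{sec:counting}
\noindent In this section, we bound the degrees in Theorem~\ref{thm:strata} from below. Until the last proof, $n$ is sufficiently large, and we use the parameters
\[
K=n^{1/1000},\qquad \delta=\sqrt{K/m},\qquad \rho=n^{-1/4},\qquad \ell=\lfloor nK^{-1/4}\rfloor,
\]
under the assumption that $n/K\leq m\leq n$. Note that $m\delta^2=K\leq n\delta^2\leq K^2$. Factors of size $n^{O(\ell)}$ will be negligible.

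\subsection{Near-incidences of a random configuration}
Represent $v\in\MM$ by unit vectors $v_w\in\CC^{s+1}$. Its tangent space is $T_v=\bigoplus_wv_w^\perp$, where the complements are Hermitian, and $\xi\mapsto v+\xi$ is a chart of $\MM$. We write $\|\xi\|_\infty=\max_w\|\xi_w\|$.

Each factor of $\MM$ carries the Fubini--Study metric, in which $v_w+\xi_w$ has distance $\arctan\|\xi_w\|$ from $v_w$. We let $\dist$ be the maximum of the distances in the factors. The product volume on $\MM$ has total mass $(\pi^s/s!)^{m+n}$, and in each of the charts above it is bounded by Lebesgue measure. Random configurations are drawn from the normalized volume.

For $e=(i,j)$, we have
\begin{equation}\label{eq:expansion}
f_e(v+\xi)=f_e(v)+R_e\xi+\xi_i\cdot\xi_j,\qquad R_e\xi=\xi_i\cdot v_j+v_i\cdot\xi_j.
\end{equation}
Let $R_G=R_G(v)\colon T_v\to\CC^G$ be the map with rows $R_e$ for $e\in G$. We consider two graphs of \term{near-incidences},
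\[
\cN=\{e\mid|f_e(v)|\leq\delta\},\qquad
\cN'=\{e\mid|f_e(v)|\leq\delta'\},\qquad\text{where }\delta'=K^9\delta.
\]
A vertex is \term{bad} if it has two neighbors $w,w'$ in $\cN'$ for which $v_w$ and $v_{w'}$ are within distance $\eta=K^{-22}$. Finally, put $H=R_\cN^*R_\cN$, and let $D$ be the operator on $T_v$ that equals $n\kappa\id$ on the $m$ row blocks and $m\kappa\id$ on the $n$ column blocks, where
\[
\kappa=\int_0^{\delta^2}(1-x)^s\,dx=\delta^2(1+O(\delta^2)).
\]

\begin{lemma}\label{lem:typical}
With probability at least $1/2$, a random configuration has the following properties, in which case we call it \term{typical}.
\begin{enumerate}[label=(\roman*)]
\item The graph $\cN$ has $O(nK)$ edges, and its squared degrees sum to $O(nK^3)$.
\item We have $\|H-D\|_F^2=O(nK)$.
\item There are $O(n/K^5)$ bad vertices.
\item Every nonempty subgraph of $\cN'$ with minimum degree at least three and without bad vertices has more than $\sqrt n$ vertices.
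\end{enumerate}
\end{lemma}
\begin{proof}
We show that (i)--(iii) hold in expectation and that (iv) fails with probability $o(1)$. The lemma then follows from Markov's inequality.

Conditionally on $v_w$, the edges at $w$ are independent, and each $|f_e|^2$ has density $s(1-x)^{s-1}$ on $[0,1]$. So every degree in $\cN$ is binomial with success probability at most $s\delta^2$, which gives (i).

The restriction of $R_e$ to the block of either endpoint has squared norm $1-|f_e|^2$. Given $v_w$, the diagonal block $H_{ww}$ is a sum of independent terms, one for each vertex on the other side. By unitary invariance, each term has mean $\kappa\id$, and its squared Frobenius norm has mean at most $s\delta^2$. An off-diagonal block of $H$ has Frobenius norm at most one, and vanishes unless it corresponds to an edge of $\cN$. Hence $\|H-D\|_F^2$ has mean at most $4smn\delta^2=4snK$.

For (iii), consider a possible path $w,x,w'$. Its first edge lies in $\cN'$ with probability $O(\delta'^2)$. Given this, the conditions on $v_{w'}$ confine it to a ball of radius $O(\eta)$ in the chart at $v_w$, and confine one complex coordinate of that chart to a disc of radius $O(\delta')$. This has probability $O(\delta'^2\eta^{2s-2})$. Since $s\geq2$, the expected number of bad vertices is $O(mn^2\delta'^4\eta^2)=O(n/K^5)$.

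Suppose that (iv) fails for a subgraph on $k\leq\sqrt n$ vertices. Order these vertices at random, and let each keep its edges to earlier vertices, up to a maximum of two. A vertex of degree $d\geq3$ keeps $(2d-1)/(d+1)\geq5/4$ edges on average. We thus find a subgraph with exactly $l=\lceil5k/4\rceil$ edges and an ordering in which every vertex has at most two earlier neighbors. If it has two, their distance exceeds $\eta$.

Fix such a graph and one such ordering, and reveal the vectors in this order. As $s\geq2$, two orthonormal coordinates of a random unit vector in $\CC^{s+1}$ have a bounded joint density. So a vertex is adjacent in $\cN'$ to one given vertex with probability $O(\delta'^2)$, and to two given vertices at distance more than $\eta$ with probability $O(\delta'^4/\eta^2)$. The graph therefore occurs as described with probability at most $q^l$, where $q=O(\delta'^2/\eta^2)=O(K^{64}/n)$. Since $3kq\leq1$, the probability that (iv) fails is at most
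\[
\sum_{1\leq k\leq\sqrt n}\binom{2n}{k}\binom{k^2}{l}q^l
\leq\sum_{1\leq k\leq\sqrt n}\Big(\frac{6n}{k}\Big)^k(3kq)^{5k/4}
\leq\sum_{k\geq1}\big(O(K^{80}n^{-1/8})\big)^k=o(1).\qedhere
\]
\end{proof}

\subsection{Well-conditioned graphs}
We call a graph $G$ \term{well-conditioned} at $v$ if its degrees are at most $K^4$ and all eigenvalues of $R_GR_G^*$ are at least $1/K$. This property passes to subgraphs. To achieve it, we use a restricted invertibility statement of the kind introduced in \cite{BT87}, which we prove in the form needed here.

\begin{lemma}\label{lem:rows}
Let $R$ be a complex matrix with independent rows and $\tr(RR^*)^{-1}\leq T$, where $T\geq3$. After deleting $O(1+T\log^2T/K)$ suitable rows, all eigenvalues of $RR^*$ are at least $1/K$.
\end{lemma}
\begin{proof}
Put $B=(RR^*)^{-1}$ and $p=1+\lceil\log T\rceil$. Deleting row $e$ replaces $B$ by its Schur complement $B'=B-xx^*$, where $x$ is column $e$ of $B$ divided by $\sqrt{B_{ee}}$. In particular, the trace does not increase. If $z$ is a unit eigenvector of $B'$ with eigenvalue $\lambda$, then $\lambda^{p-1}\leq(z^*Bz)^{p-1}\leq z^*B^{p-1}z$ by Jensen's inequality. Hence
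\[
\tr (B')^p\leq\tr(B'B^{p-1})=\tr B^p-(B^{p+1})_{ee}/B_{ee}.
\]
We choose $e$ so that the last quotient is at least $\tr B^{p+1}/T$. As long as $\|B\|>K$, log-convexity of the sequence $\tr B^k$ gives
\[
\frac{\tr B^{p+1}}{\tr B^p}\geq\Big(\frac{\tr B^p}{\tr B}\Big)^{1/(p-1)}\geq KT^{-1/(p-1)}\geq K/3.
\]
Each such deletion therefore multiplies $\tr B^p$ by at most $1-K/(3T)$. This trace is initially at most $T^p$, and it exceeds one while $\|B\|>K$. So the process stops within $1+3Tp\log T/K$ steps.
\end{proof}

For a well-conditioned graph, the incidence equations can be linearized on a large neighborhood.

\begin{lemma}\label{lem:local}
Let $G$ be well-conditioned at $v$. Put $R=R_G(v)$, $R^+=R^*(RR^*)^{-1}$ and
\[
\Phi(\xi)=\xi+R^+(\xi_i\cdot\xi_j)_{(i,j)\in G}.
\]
Then $f_e(v+\xi)=f_e(v)+R_e\Phi(\xi)$ for $e\in G$. Moreover, if $\|\xi\|_\infty\leq2\rho$, then
\begin{enumerate}[label=(\roman*)]
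\item $\|d\Phi(\xi)-\id\|\leq n^{-1/5}$;
\item $\det(R_G(v')R_G(v')^*)\leq(1+n^{-1/5})^{2N}\det(RR^*)$, where $v'\in\MM$ is the point $v+\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity follows from \eqref{eq:expansion} and $RR^+=\id$. Let $E\colon T_v\to\CC^G$ be a linear map whose rows have norm $O(\rho)$, with row $e$ involving only the endpoints of $e$. The degree bound gives $\|E\|=O(K^2\rho)$. Since $\|R^+\|\leq K^{1/2}$, we get $\|R^+E\|\leq n^{-1/5}$.

Taking for $E$ the differential of $(\xi_i\cdot\xi_j)_{(i,j)\in G}$ proves (i). For (ii), identify $T_v$ with $T_{v'}$ by unitary maps that send $v_w$ to $v_w'$ and differ from the identity by $O(\rho)$. Then $R_G(v')=R+E=R(\id+R^+E)$ for a map $E$ of the same kind, and the determinant bound follows.
\end{proof}

\subsection{From near-incidences to strata}
We say that $(v,G)$ is \term{admissible} if $G\subseteq\cN$ is well-conditioned at $v$, $|G|\geq N-\ell$, and some $y\in Y_G$ satisfies $\dist(v,y)\leq\rho/4$. The next lemma is the step that excludes forced incidences.

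\begin{lemma}[Correction]\label{lem:correction}
Let $v$ be typical, and let $G\subseteq\cN$ be such that $R_G$ has independent rows,
\begin{equation}\label{eq:sample}
N-|G|=O(nK^{-1/2})\qquad\text{and}\qquad\tr(R_GR_G^*)^{-1}=O(nK^{1/2}).
\end{equation}
Then $(v,G')$ is admissible for some $G'\subseteq G$.
\end{lemma}
\begin{proof}
We delete edges in three rounds, $O(nK^{-1/2}\log^2n)$ of them in total. The resulting graph will thus have at least $N-\ell$ edges.

\emph{Conditioning.} Delete the edges at vertices of degree more than $K^4$ in $\cN$, and then those at bad vertices. By Lemma~\ref{lem:typical}(i) and (iii), there are $O(n/K)$ such edges. Then apply Lemma~\ref{lem:rows}. We obtain a well-conditioned graph $G_1$ in which every bad vertex is isolated.

\emph{Solving the equations.} Let $\zeta$ be the solution of least norm of $f_e(v)+R_e\zeta=0$ for $e\in G_1$. Then $\|\zeta\|^2\leq KN\delta^2$, so $\|\zeta_w\|>K^3\delta$ for at most $N/K^5$ vertices $w$. Replace these components of $\zeta$ by zero, and delete the at most $N/K$ edges at these vertices. The linear equations still hold on the remaining graph $G_2$, and now $\|\zeta\|_\infty\leq K^3\delta$.

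Let $\Phi$ be the map of Lemma~\ref{lem:local} for $G_2$. We have
\[
\|\Phi(\zeta)-\zeta\|\leq K^{1/2}\sqrt N\,K^6\delta^2=O(K^{15/2}\delta).
\]
By Lemma~\ref{lem:local}(i), the map $\xi\mapsto\xi-\Phi(\xi)+\zeta$ is a contraction of the Euclidean ball of radius $K^8\delta/2$ around $\zeta$ into itself. Its fixed point satisfies $\Phi(\xi)=\zeta$ and $\|\xi\|_\infty\leq K^8\delta\leq\rho/4$. At $y=v+\xi$, the functions $f_e$ with $e\in G_2$ vanish. Their differentials are the rows of $R_{G_2}\,d\Phi(\xi)$, and hence are independent.

\emph{Removing forced incidences.} Let $Z\supseteq G_2$ be the set of all edges $e$ without a bad endpoint for which $f_e(y)=0$. By \eqref{eq:expansion}, we have $Z\subseteq\cN'$. Consider a nontrivial linear relation among the differentials $df_e(y)$ with $e\in Z$. If $e$ joins $x$ and $w$, the component of $df_e(y)$ at $x$ is, up to a nonzero scalar, the linear form that $y_w$ induces on $\CC^{s+1}/\CC y_x$. This form is nonzero. The forms given by two neighbors $w,w'$ of $x$ are proportional only if $y_w=y_{w'}$ in $\PP^s$, which is impossible because $x$ is not bad and $\eta>2K^8\delta$. The support of the relation therefore has minimum degree at least three. By Lemma~\ref{lem:typical}(iv), it has at least $\frac32\sqrt n$ edges.

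Now form $G'$ by deleting each edge of $G_2$ independently with probability $1/K$. Suppose that $e\in Z\setminus G_2$ and that $df_e(y)$ lies in the span of the differentials of $G_2$. Its expansion in them is unique and uses at least $\sqrt n$ edges, so all of these survive with probability at most $\exp(-\sqrt n/K)$. There are at most $n^2$ such edges $e$. Thus there is an outcome in which at most $2N/K$ edges are deleted and no $df_e(y)$ with $e\in Z\setminus G_2$ lies in the span of the differentials of $G'$. The same holds for $e\in G_2\setminus G'$, by independence.

Consider the smooth germ at $y$ defined by $f_e=0$ for $e\in G'$. We claim that no other $f_e$ vanishes identically on it. If $e\in Z\setminus G'$, then $f_e$ has a nonzero differential along the germ. If $e$ has a bad endpoint, then this vertex is isolated in $G'$ and moves freely. In all other cases $f_e(y)\neq0$. Hence $Y_{G'}^\circ$ is dense in the germ, and $y\in Y_{G'}$.
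\end{proof}

\subsection{Comparing volumes}
Define the weight
\[
W_G(v)=(\pi\delta^2)^{-|G|}\det(R_GR_G^*)\quad\text{if }G\subseteq\cN,
\]
and $W_G(v)=0$ otherwise. We estimate the total weight of the admissible pairs in two ways. The first estimate uses determinantal sampling; see \cite{AB13} for similar bounds on the trace of the inverse.

\begin{lemma}\label{lem:masslower}
If $v$ is typical, then
\[
\sum_{G\colon(v,G)\text{ admissible}}W_G(v)\geq n^{-O(\ell)}\,\pi^{-N}n^{sm}m^{sn}.
\]
\end{lemma}
\begin{proof}
Let $\lambda_k$ and $d_k$ be the ordered eigenvalues of $H$ and $D$. The Hoffman--Wielandt inequality \cite{HW53} gives $\sum_k(\lambda_k-d_k)^2\leq\|H-D\|_F^2=O(nK)$. Since $K/2\leq d_k\leq K^2$, all but $O(nK^{-1/2})$ indices satisfy $\lambda_k\geq(1-2K^{-1/4})d_k$. For $t=K^{-1/2}$, it follows that
\begin{equation}\label{eq:spectrum}
\det(\id+tH)\geq n^{-O(\ell)}\,t^N\det D,\qquad
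\tr(\id+tH)^{-1}=O(nK^{-1/2}).
\end{equation}

By the Cauchy--Binet formula,
\[
\det(\id+tH)=\sum_{G\subseteq\cN}t^{|G|}\det(R_GR_G^*).
\]
Choose $G$ at random with probability proportional to its term in this sum. Logarithmic differentiation in $t$ shows that $N-|G|\geq0$ has mean $\tr(\id+tH)^{-1}$. By Cramer's rule,
\[
\det(R_GR_G^*)\,\tr(R_GR_G^*)^{-1}=\sum_{e\in G}\det(R_{G\setminus e}R_{G\setminus e}^*),
\]
so $\tr(R_GR_G^*)^{-1}$ has mean at most $t|\cN|=O(nK^{1/2})$. By Markov's inequality, \eqref{eq:sample} holds with probability at least $1/2$. Since $\pi\delta^2t\geq1/n$, the graphs satisfying \eqref{eq:sample} have total weight at least
\[
\tfrac12\,n^{-\ell}(\pi\delta^2t)^{-N}\det(\id+tH)
\geq n^{-O(\ell)}\frac{\det D}{(\pi\delta^2)^N}
\geq n^{-O(\ell)}\,\pi^{-N}n^{sm}m^{sn}.
\]

Replace each such $G$ by the graph $G'$ of Lemma~\ref{lem:correction}. Every row $R_e$ has squared norm at most two, so $W_G\leq(2/(\pi\delta^2))^{|G\setminus G'|}W_{G'}\leq n^\ell W_{G'}$. As $|G\setminus G'|\leq\ell$, each $G'$ arises from $n^{O(\ell)}$ graphs $G$. This proves the lemma.
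\end{proof}

For the second estimate, let $S_G$ be the semialgebraic set of all $v$ for which $(v,G)$ is admissible.

\begin{lemma}\label{lem:massupper}
For every $G$ with $N-\ell\leq|G|\leq N$,
\[
\int_{S_G}W_G\leq n^{O(\ell)}\sum_{|I|=N-|G|}\deg_I(Y_G).
\]
\end{lemma}
\begin{proof}
We first show that $W_G$ has integral at most $n^{O(\ell)}$ over the ball of radius $\rho$ around any $v\in S_G$. In the chart at $v$, this ball lies in the convex set $\|\xi\|_\infty\leq2\rho$. By Lemma~\ref{lem:local}(i), the map $\Phi$ is injective there, with real Jacobian at least $(1-n^{-1/5})^{2N}$. It sends the part where $W_G\neq0$ into
\[
\big\{\zeta\in T_v\;\big|\;\|\zeta\|\leq n,\ \ |f_e(v)+R_e\zeta|\leq\delta(1+4\rho^2)\text{ for }e\in G\big\}.
\]
Splitting $T_v$ into the kernel of $R=R_G(v)$ and its orthogonal complement, we see that this set has volume at most
\[
(\pi n^2)^{\ell}\,\frac{\big(\pi\delta^2(1+4\rho^2)^2\big)^{|G|}}{\det(RR^*)}.
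\]
By Lemma~\ref{lem:local}(ii), the integrand is at most $(1+n^{-1/5})^{2N}(\pi\delta^2)^{-|G|}\det(RR^*)$. Since $Nn^{-1/5}=O(\ell)$, the claim follows.

Choose a maximal subset of $S_G$ with pairwise distances greater than $\rho$, and let $T$ be its size. The balls of radius $\rho$ around its points cover $S_G$, so $\int_{S_G}W_G\leq n^{O(\ell)}T$. By admissibility, $Y_G$ contains $T$ points at pairwise distance at least $\rho/2$.

Let $g\in U(s+1)$ act on the row vectors by $g$ and on the column vectors by $\bar g$. This preserves $Y_G$ and all distances. For random $g$, the first coordinate of the image of a unit vector has modulus less than $1/n$ with probability at most $s/n^2$. Thus, for some $g$, at least $T/2$ of our points are moved into the chart $\CC^N$, with all coordinates of modulus at most $n$. Euclidean distance in this chart is at least $\dist$. Lemma~\ref{lem:lelong}, with $L=n$ and $\sigma=\rho/4$, now gives $T\leq n^{O(\ell)}\sum_I\deg_I(Y_G)$.
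\end{proof}

\subsection{The lower bound}
We can now complete the proof of Theorem~\ref{thm:A}.

\begin{theorem}[Lower bound]\label{thm:lower}
For $r\leq m\leq n$ and $c=1/5000$,
\[
\mu(m,n)\geq\exp\big(-O(n^{1-c})\big)\binom{m-1}{s}^{n}\binom{n-1}{s}^{m}.
\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:product}, we may assume that $n$ is large. If $m\leq2n^{999/1000}$, then $\binom{n-1}{s}^m=\exp(O(n^{1-c}))$, and the same corollary gives the result.

Next, suppose that $n^{999/1000}\leq m\leq n$, so that the lemmas of this section apply. The typical configurations have volume at least $\frac12(\pi^s/s!)^{m+n}$. We obtain
\begin{align*}
\Big(\frac{m^s}{s!}\Big)^n\Big(\frac{n^s}{s!}\Big)^m
&\leq n^{O(\ell)}\sum_G\int_{S_G}W_G
&&\text{(by Lemma~\ref{lem:masslower})}\\
&\leq n^{O(\ell)}\sum_{|I|\leq\ell}\ \sum_{|G|=N-|I|}\deg_I(Y_G)
&&\text{(by Lemma~\ref{lem:massupper})}\\
&\leq n^{O(\ell)}\,\mu(m+2s,n+2s)
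&&\text{(by Theorem~\ref{thm:strata})}.
\end{align*}
In the last step we also used that there are $n^{O(\ell)}$ sets $I$.

In the remaining case $m>2n^{999/1000}$, apply this inequality to the format $(m-2s,n-2s)$. Shifting the format changes the left-hand side by a factor $\exp(O(n/m+\log n))$. Since $\binom{k-1}{s}\leq k^s/s!$ for $k\in\{m,n\}$, and $\ell\log n=O(n^{1-c})$, the theorem follows.
\end{proof}

\end{document}
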